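\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\editfull}{\mathrm{d}_E}
\newcommand{\diam}{\mathrm{diam}_E}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Edit distance in substitution systems via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal{W}_n$ be the set of words of length $n$ generated by a primitive substitution. Best and Peres proved that the edit distance between two words of $\mathcal{W}_n$ is $O(n/\sqrt{\log n})$, and that it is $O(n\alpha^{\sqrt{\log n}})$ for some $\alpha<1$ when the substitution is uniform. We give a short, elementary proof of both bounds. In the harder, non-uniform case, we do the induction on the mean distance from a fixed word to a sliding window, rather than on the diameter. The resulting recursion has no error term, and it improves the first bound to $O(n/\log n)$.
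\end{abstract}

\section{Introduction}

Let $\mathcal{A}$ be a finite alphabet. A \textbf{substitution} $\sigma$ assigns a nonempty word $\sigma(a)$ over $\mathcal{A}$ to each letter $a$, and acts on finite and infinite words letter by letter. It is \textbf{uniform} if the words $\sigma(a)$ all have the same length, and \textbf{primitive} if, for all large $m$, every letter occurs in each of the words $\sigma^m(a)$. We write $u \prec w$ when $u$ is a \textbf{subword} of $w$, that is, a string of consecutive letters of $w$. The words of length $n$ generated by $\sigma$ form the set
\[
\mathcal{W}_n(\sigma) \ := \ \{ w \in \mathcal{A}^n : w \prec \sigma^k(a) \text{ for some } k \geq 1 \text{ and } a \in \mathcal{A} \}.
\]

The \textbf{edit distance} $\editfull(w,\tilde w)$ is the least cost of turning $w$ into $\tilde w$, where inserting or deleting one letter costs $1/2$. We are interested in
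\[
\diam(\mathcal{W}_n(\sigma)) \ := \ \max_{w,\tilde w \in \mathcal{W}_n(\sigma)} \editfull(w,\tilde w).
\]
Best and Peres \cite[Theorem 1]{bp} showed that this diameter is $O(n/\sqrt{\log n})$ for every primitive $\sigma$, and that it satisfies \eqref{eq: uniform} below when $\sigma$ is also uniform. We give a simpler proof of their theorem, in the following stronger form.

\begin{introtheorem}\label{main theorem}
Every primitive substitution $\sigma$ on at least two letters satisfies
\begin{equation}\label{eq: general}
\diam(\mathcal{W}_n(\sigma)) \ = \ O\Bigl(\frac{n}{\log n}\Bigr).
\end{equation}
If, in addition, $\sigma$ is uniform, then for some $\alpha = \alpha(\sigma) \in (0,1)$,
\begin{equation}\label{eq: uniform}
\diam(\mathcal{W}_n(\sigma)) \ = \ O\bigl(n\alpha^{\sqrt{\log n}}\bigr).
\end{equation}
\end{introtheorem}

The idea behind \eqref{eq: general} is to fix a word of length $L$ and slide a window of the same length along a sequence generated by $\sigma$. The distance from the word to the window changes by at most $1$ per step, and it vanishes at least once every $O(L)$ steps. These dips lower its mean by a definite amount each time $L$ is tripled.

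\subsection{Related Results}

Edit distance entered ergodic theory through the work of Feldman \cite{feldman} and Katok \cite{katok}. The qualitative estimate $\diam(\mathcal{W}_n(\sigma)) = o(n)$ holds because primitive substitution systems are uniquely ergodic and have finite rank \cite{ferenczi}, and ergodic systems of finite rank are loosely Bernoulli \cite{orw}; see \cite[Section 1.1]{bp}.

In 2020, Blikstad \cite{blikstad} obtained a rate for a Thue--Morse word and its complement. He shifted one word by a block, so that a fixed fraction of the blocks agree, and treated the remaining blocks recursively. Best and Peres \cite{bp} proved \eqref{eq: uniform} by a recursion of the same kind, with the shift chosen by the pigeonhole principle. Our proof of \eqref{eq: uniform} is a condensed version of theirs.

Most of the work in \cite{bp} goes into the non-uniform case, where blocks have different lengths and do not line up. There, block lengths are controlled by the Perron--Frobenius theorem. Copies of one block are located in both words, thinned out and paired, the displacements are sorted into bins, and the unequal gaps between the pairs in the fullest bin are trimmed. This gives a recursion with an error term along scales of the form $\lambda^{k^2}$. Lemma~\ref{lem: tripling}, which is the new step here, replaces that construction.

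The only property of $\sigma$ behind Lemma~\ref{lem: tripling} is linear recurrence. This property is well known (see Durand, Host, and Skau \cite[Proposition 25]{dhs}), and we include its proof. The device of removing a hole from an interval and applying induction to the two sides is borrowed from dimension estimates for porous sets; see, e.g., Salli \cite{salli}.

Recently, Best and Peres \cite{bp2} determined growth exponents of edit distance for codings of irrational rotations. Their ``approach and follow'' method also starts by paying for a single shift, as we do in Lemma~\ref{lem: averaging}, and then uses the fact that rotations are isometries.

\subsection{Notation}

Fix $\sigma$ as in Theorem~\ref{main theorem}. It is convenient to read all words from one infinite sequence. The map sending $b \in \mathcal{A}$ to the first letter of $\sigma(b)$ has a periodic point $a$. By primitivity, any given word generated by $\sigma$ occurs in $\sigma^m(b)$ for every $b$ and all large $m$. We can therefore choose a power $\tau = \sigma^p$ such that $\tau(a)$ begins with $a$ and
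\begin{equation}\label{eq: tau}
\text{each word $\tau(b)$ contains every letter and every word of $\mathcal{W}_2(\sigma)$.}
\end{equation}
Let $\ell \geq 2$ be the largest length of a word $\tau(b)$. The words $\tau^k(a)$ are longer and longer prefixes of a sequence $\mathbf{x} = x_0x_1x_2\cdots$ with $\tau(\mathbf{x}) = \mathbf{x}$, and $\mathcal{W}_n(\sigma)$ is the set of subwords of $\mathbf{x}$ of length $n$. For $n \in \N = \{1,2,\ldots\}$ and integers $i,j \geq 0$, put
\[
x_{[i,i+n)} \ := \ x_i \cdots x_{i+n-1} \quad \text{ and } \quad d_n(i,j) \ := \ \editfull\bigl(x_{[i,i+n)},x_{[j,j+n)}\bigr).
\]
The quantity to be bounded is
\[
r(n) \ := \ \frac{\diam(\mathcal{W}_n(\sigma))}{n} \ = \ \max_{i,j \geq 0} \frac{d_n(i,j)}{n}.
\]
An \textbf{interval} is a finite set $J$ of consecutive nonnegative integers, and its length is its cardinality $|J|$.

\subsection{Organization}

Section~\ref{sec: uniform} begins with an averaging inequality that serves both cases, and then proves \eqref{eq: uniform}. Section~\ref{sec: non-uniform} proves \eqref{eq: general} and ends with an open problem.

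\section{Proof of Theorem~\ref{main theorem} in the uniform case}\label{sec: uniform}

Besides the triangle inequality for $d_n$ and the trivial bound $d_n \leq n$, we need two facts, neither of which requires uniformity:
\begin{align}
d_n(i,j) \ &\leq \ |i-j|, \label{eq: slide} \\
d_{m+n}(i,j) \ &\leq \ d_m(i,j) + d_n(i+m,j+m). \label{eq: cut}
\end{align}
The first holds because one deletion and one insertion move a window by one step. The second holds because the two parts of a word can be edited separately.

\begin{lemma}\label{lem: averaging}
Let $T$ be a nonempty finite set of nonnegative integers. For all $n,L \in \N$ and $i,j \geq 0$,
\[
d_n(i,j) \ \leq \ \max T + L + \sum_{q=0}^{\lfloor n/L \rfloor - 1} \frac{1}{|T|} \sum_{t \in T} d_L(i+qL,\, j+qL+t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq: slide}, $d_n(i,j) \leq t + d_n(i,j+t)$ for each $t \in T$. Use \eqref{eq: cut} to cut the two windows on the right into $\lfloor n/L \rfloor$ pieces of length $L$ and a remainder, which costs less than $L$. Then average over $t$.
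\end{proof}

\begin{lemma}\label{lem: uniform recursion}
Suppose $\sigma$ is uniform, and set $\theta := 1 - \frac{1}{2\ell}$. For all $n \in \N$ and all $L = \ell^m$ with integer $m \geq 0$,
\[
r(n) \ \leq \ \theta\, r(L) + \frac{3\ell L}{n}.
\]
\end{lemma}

\begin{proof}
Every $\tau(b)$ has length $\ell$, so $x_{[sL,sL+L)} = \tau^m(x_s)$ for all $s \geq 0$. Hence $d_L(sL,s'L) = 0$ whenever $x_s = x_{s'}$. Also, any $2\ell$ consecutive letters of $\mathbf{x}$ contain some $\tau(b)$, and so include every letter.

Apply Lemma~\ref{lem: averaging} with $T = \{0,L,\ldots,(2\ell-1)L\}$ and with $i,j$ divisible by $L$. In each inner sum, at least one of the $2\ell$ terms vanishes and the others are at most $L\,r(L)$. Thus $d_n(i,j) \leq 2\ell L + n\theta\, r(L)$. By \eqref{eq: slide}, rounding arbitrary $i$ and $j$ down to multiples of $L$ costs at most $2L \leq \ell L$ more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem} in the uniform case]
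Let $n \geq \ell$ and $k := \lfloor \sqrt{\log_\ell n} \rfloor$. In the list
\[
1, \ \ell^{k}, \ \ell^{2k}, \ \ldots, \ \ell^{(k-1)k}, \ n,
\]
each entry is at least $\ell^k$ times the previous one. Apply Lemma~\ref{lem: uniform recursion} to the $k$ consecutive pairs. Since $r(1) \leq 1$ and $1/\ell \leq \theta$, we get
\[
r(n) \ \leq \ \theta^k + \frac{3\ell \cdot \ell^{-k}}{1-\theta} \ \leq \ 7\ell^2\theta^k.
\]
This gives \eqref{eq: uniform} with $\alpha = \theta^{1/\sqrt{\log \ell}}$.
\end{proof}

\section{Proof of Theorem~\ref{main theorem} in the non-uniform case}\label{sec: non-uniform}

In this section $\sigma$ may be uniform or not. Set $K := 2\ell^3$. We first check that $\mathbf{x}$ is linearly recurrent.

\begin{lemma}\label{lem: recurrence}
For each $L \in \N$, every subword of $\mathbf{x}$ of length $KL$ contains every subword of $\mathbf{x}$ of length $L$.
\end{lemma}

\begin{proof}
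Call the words $\tau^k(b)$, $b \in \mathcal{A}$, the $k$-blocks. For each $k$, the sequence $\mathbf{x} = \tau^k(\mathbf{x})$ is a concatenation of $k$-blocks. Take the least $k \geq 0$ for which some $k$-block has length at least $L$. By minimality, all $k$-blocks have length at most $\ell L$. By \eqref{eq: tau}, each $(k+1)$-block contains all $k$-blocks, so it has length at least $L$. Hence any $u \prec \mathbf{x}$ of length $L$ lies in $\tau^{k+1}(x_sx_{s+1})$ for some $s$. By \eqref{eq: tau} again, $u$ lies in every $(k+2)$-block. These blocks have length at most $\ell^3L$, so every subword of $\mathbf{x}$ of length $2\ell^3L$ contains one of them.
\end{proof}

We now define an averaged counterpart of $r(L)$. Let $\rho(L) \in [0,1]$ be the least number such that
\begin{equation}\label{eq: rho}
\frac{1}{|J|} \sum_{j \in J} d_L(i,j) \ \leq \ L\rho(L)
\end{equation}
for all $i \geq 0$ and all intervals $J$ of length at least $3KL$.

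\begin{lemma}\label{lem: tripling}
For each $L \in \N$,
\[
\rho(3L) \ \leq \ \rho(L) - \frac{\rho(L)^2}{12K}.
\]
\end{lemma}

\begin{proof}
Fix $i \geq 0$, and write $f(j) := d_{3L}(i,j)$ and $h := 3L\rho(L)$. By \eqref{eq: cut},
\[
f(j) \ \leq \ d_L(i,j) + d_L(i+L,j+L) + d_L(i+2L,j+2L),
\]
so by \eqref{eq: rho}, the mean of $f$ is at most $h$ on every interval of length at least $3KL$.

We must improve on this for an interval $J$ of length at least $9KL$. By partitioning $J$, we may assume that $9KL \leq |J| < 18KL$. Discard the first $3KL$ and the last $3KL$ points of $J$. At least $3KL$ points remain, so by Lemma~\ref{lem: recurrence} they include an interval $[z,z+3L)$ with $x_{[z,z+3L)} = x_{[i,i+3L)}$. Let $H$ be the set of integers in $[z,z+h)$, and note that $h \leq |H| \leq 3L$.

For $j \in H$, we have $f(j) = d_{3L}(z,j) \leq j-z$ by \eqref{eq: slide}. The sum of $f$ over $H$ is therefore at most $|H|(|H|-1)/2 \leq |H|h/2$. The parts of $J$ to the left and to the right of $H$ are intervals of length at least $3KL$, so $f$ has mean at most $h$ on each. Altogether,
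\[
\sum_{j \in J} f(j) \ \leq \ \bigl(|J|-|H|\bigr)h + \frac{|H|h}{2} \ \leq \ |J|h - \frac{h^2}{2}.
\]
Dividing by $3L|J|$ and using $|J| < 18KL$, we obtain
\[
\frac{1}{3L|J|}\sum_{j \in J} f(j) \ \leq \ \rho(L) - \frac{9L^2\rho(L)^2}{2 \cdot 3L \cdot 18KL} \ = \ \rho(L) - \frac{\rho(L)^2}{12K}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem} in the non-uniform case]
Since $1/(1-y) \geq 1+y$ for $0 \leq y<1$, Lemma~\ref{lem: tripling} gives
\[
\frac{1}{\rho(3L)} \ \geq \ \frac{1}{\rho(L)} + \frac{1}{12K},
\]
with the convention $1/0 = \infty$. Hence $\rho(3^k) \leq 12K/k$ for all $k \in \N$.

Given $n \geq 9$, let $k := \lfloor \log_9 n \rfloor$ and $L := 3^k \leq \sqrt{n}$. Apply Lemma~\ref{lem: averaging} with $T = \{0,1,\ldots,3KL-1\}$. By \eqref{eq: rho}, each average over $T$ is at most $L\rho(L)$. Therefore
\begin{equation}\label{eq: explicit}
\max_{i,j \geq 0} d_n(i,j) \ \leq \ 3KL + L + n\rho(L) \ \leq \ 4K\sqrt{n} + \frac{12Kn}{\lfloor \log_9 n \rfloor},
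\end{equation}
which proves \eqref{eq: general}.
\end{proof}

\begin{remark}
The substitution entered the proof of \eqref{eq: explicit} only through Lemma~\ref{lem: recurrence}. So \eqref{eq: explicit} holds for every linearly recurrent sequence, that is, every sequence satisfying the conclusion of that lemma for some $K \in \N$.
\end{remark}

\subsection{Open problem: The role of uniformity}

The proof of \eqref{eq: uniform} uses a lattice of shifts, a fixed fraction of which align a given block exactly. A general primitive substitution supplies no such lattice. Does \eqref{eq: uniform} nevertheless hold for all primitive $\sigma$, or is there one for which $\diam(\mathcal{W}_n(\sigma)) \geq n/(\log n)^{C}$ for some constant $C$ and all large $n$?

\end{document}
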